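\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\mysubsection}[1]{\vspace{0.5em}\noindent\textbf{#1}\ }
\newcommand{\AtCCS}{\textsc{AtCCS}}
\newcommand{\rulen}[1]{\textsc{(#1)}}
\newcommand{\pv}{\,{;}\,}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\Out}[1]{\overline{#1}}
\newcommand{\Res}[2]{\setminus^{#1}#2}
\newcommand{\atom}{\mathtt{atom}}
\newcommand{\End}{\mathtt{end}}
\newcommand{\Retry}{\mathtt{retry}}
\newcommand{\rd}[1]{\mathtt{rd}\,#1}
\newcommand{\wt}[1]{\mathtt{wt}\,#1}
\newcommand{\RD}{\mathrm{RD}}
\newcommand{\WT}{\mathrm{WT}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\pend}[2]{\langle #1\rangle_{#2}}
\newcommand{\Ablock}[2]{\{\!|#1|\!\}_{#2}}
\newcommand{\bb}{\mathrel{\dot\approx}}
\newcommand{\To}{\Rightarrow}
\newcommand{\tol}[1]{\xrightarrow{#1}}
\newcommand{\Tol}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\Count}{\mathit{Count}}
\newcommand{\mk}[1]{\mathsf{#1}}

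\begin{document}
\title{Fully Abstract Bisimulations for a Calculus\\ with Atomic Transactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The calculus \AtCCS{} of Acciai, Boreale and Dal Zilio adds the atomic
blocks of software transactional memory to asynchronous CCS. Its main
theorem states that weak asynchronous bisimilarity is a congruence. We show
that this statement is false, and we replace it with a full abstraction
theorem for the whole calculus.

We define labeled bisimilarities $\approx_k$, for $k=1,2,\dots,\omega$, in
which the environment can count and atomically remove up to $k$ messages on
each channel. Barbed congruence is the intersection of the finite levels,
and reduction barbed congruence is $\approx_\omega$. Neither result assumes
image-finiteness. The hierarchy is strict, also at its limit, so the two
standard contextual equivalences differ in \AtCCS. They agree on processes
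without replication. For transactions, we give a complete set of laws for
contextual equivalence and decide it in polynomial time.
\end{abstract}

\section{Introduction}
Software transactional memory lets a programmer build large atomic
operations from small ones, by sequencing and by the left-biased alternative
\texttt{orElse}~\cite{STM}. To reason on such programs one part at a time,
we need an equivalence that is preserved by contexts. Ideally it should also
be \emph{fully abstract}: it should make no distinction that contexts cannot
make.

Acciai, Boreale and Dal Zilio~\cite{ABD} introduced the calculus \AtCCS{} to
study this model. Their main theorem (Theorem~1; we follow the arXiv
version) states that a weak asynchronous bisimilarity $\approx_a$ is a
congruence. They do not address its full abstraction, and we know of no
later work that does. It turns out that the theorem fails. With
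\texttt{orElse}, a transaction can detect that a message is absent. It can
therefore catch the process $a.\Out a$ between taking a message and giving
it back, although $a.\Out a\approx_a\nil$.

The main contributions of this paper are: (1) a family of labeled
bisimilarities $\approx_k$ with a congruence theorem; and (2) exact
characterizations, in terms of this family, of barbed congruence~\cite{MS}
and of reduction barbed congruence~\cite{HY}. They cover all processes,
including those with replication and with transactions in progress.
Section~\ref{sec:calculus} recalls the calculus and gives two
counterexamples to the congruence of $\approx_a$. Section~\ref{sec:bisim}
presents the main results. One would like a single level of the family to
capture barbed congruence. Section~\ref{sec:sep} shows that none does: every
finite level is too coarse and level $\omega$ is too fine.
Section~\ref{sec:laws} axiomatizes the contextual equivalence of
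transactions, and Section~\ref{sec:related} discusses related and future
work. The longer proofs are in the appendices.

\section{The calculus}\label{sec:calculus}

\mysubsection{Syntax of Processes and Atomic Expressions.}
We write $\sqcup$ for \texttt{orElse}. Expressions and processes are given by
\[
\begin{array}{rcl}
M,N &::=& \End \mid \Retry \mid \rd a.M \mid \wt a.M \mid M\sqcup N\\
P,Q,R &::=& \nil \;\big|\; \Out a \;\big|\; a.P \;\big|\; {*a.P} \;\big|\;
 P\,|\,Q \;\big|\; P\Res n a \;\big|\; \atom(M) \;\big|\; \pend{\theta,\rho}M .
\end{array}
\]
The hiding $P\Res n a$ binds $a$ and stores $n$ messages on it. Bound names
are renamed when needed. The \emph{pending block} $\pend{\theta,\rho}M$ is a
transaction that has been evaluated and intends to read the multiset $\theta$
and to write the multiset $\rho$. It stands for the ongoing blocks
of~\cite{ABD}; see Lemma~\ref{lem:present}.

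\mysubsection{Notation.}
The letters $\sigma,\theta,\rho,\pi$ range over finite multisets of names.
We write $\sigma(a)$ for the multiplicity of $a$, $a^n$ for $n$ copies of
$a$, $+$ and $-$ for sum and difference, and $\vee$ for pointwise maximum.
A \emph{level} is an element $k$ of $\{1,2,\dots,\omega\}$. The truncation
$\sigma\wedge k$ has multiplicities $\min(\sigma(a),k)$, and $\theta$ is
\emph{$k$-bounded} if $\theta\wedge k=\theta$. We write $\Out\rho$ for the
parallel composition of the outputs in $\rho$, and $\rd\theta$ for a
sequence of reads of the names in $\theta$.

An expression has a list of \emph{branches} $(\theta,\rho)$. The list of
$\Retry$ is empty, and $\End$ has the single branch $(\emptyset,\emptyset)$.
A prefix $\rd a$ (resp.\ $\wt a$) adds $a$ to the first (resp.\ second)
component of each branch, and $\sqcup$ concatenates lists. The
\emph{outcome} $\sem M\sigma$ is the first branch $(\theta,\rho)$ with
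$\theta\subseteq\sigma$, or $\bot$ if there is none. A process or context
has \emph{width at most $k$} if $\theta$ is $k$-bounded for every branch and
every pending block $(\theta,\rho)$ in it. Every term has finite width.

\mysubsection{Operational Semantics.}
A \emph{configuration} $X=P\pv\sigma$ is a process with a \emph{state}, the
multiset of available messages. Reduction is defined in
Table~\ref{tab:red}, and $\To$ is its reflexive and transitive closure. An
output $\Out a$ is invisible to transactions until it is \emph{emitted} by
rule \rulen{out}. A commit checks only that the selected reads are still
possible. Both features come from~\cite{ABD}.

\begin{table}[t]
\centering\small
\fbox{$\begin{array}{ll}
\rulen{out} & \Out a\pv\sigma\to\nil\pv\sigma+a\\
\rulen{in} & a.P\pv\sigma+a\to P\pv\sigma\\
\rulen{rep} & {*a.P}\pv\sigma+a\to P\,|\,{*a.P}\pv\sigma\\
\rulen{snap} & \atom(M)\pv\sigma\to\pend{\theta,\rho}M\pv\sigma
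   \quad\text{if }\sem M\sigma=(\theta,\rho)\\
\rulen{fail} & \pend{\theta,\rho}M\pv\sigma\to\atom(M)\pv\sigma
   \quad\text{if }\theta\not\subseteq\sigma\\
\rulen{commit} & \pend{\theta,\rho}M\pv\sigma+\theta\to\Out\rho\pv\sigma\\
\rulen{par} & P\,|\,Q\pv\sigma\to P'\,|\,Q\pv\sigma'
   \quad\text{if }P\pv\sigma\to P'\pv\sigma'\text{ (and symmetrically)}\\
\rulen{hid} & P\Res n a\pv\sigma\to P'\Res m a\pv\sigma'
   \quad\text{if }P\pv\sigma+a^n\to P'\pv\sigma'+a^m,\ a\notin\sigma,\sigma'
\end{array}$}
\vspace{0.5em}
\caption{Operational Semantics.}\label{tab:red}
\end{table}

The rules of~\cite{ABD} evaluate a transaction in small steps against a
snapshot of the state. They also include a rule \rulen{com} that merges an
emission with an input. The next lemma, proved in
Appendix~\ref{app:calculus}, shows that the contextual equivalences defined
below are the same in the two presentations.

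\begin{lemma}\label{lem:present}
There is a map $h$ from the terms of~\cite{ABD} onto ours that changes only
ongoing blocks and has the following properties. If
$P\pv\sigma\to P'\pv\sigma'$ in~\cite{ABD}, then
$h(P)\pv\sigma\To h(P')\pv\sigma'$. If $h(P)\pv\sigma\to Q\pv\sigma'$, then
$P\pv\sigma\To P'\pv\sigma'$ in~\cite{ABD} for some $P'$ with $h(P')=Q$.
\end{lemma}

A step of $P$ neither depends on nor changes the messages on names that are
not free in $P$. We call this the \emph{frame property}. We work up to the
congruence $\equiv$ generated by the commutative monoid laws for $|$ and by
$(P\,|\,Q)\Res n a\equiv P\Res n a\,|\,Q$ for $a$ not free in $Q$. By the
frame property, $\equiv$ preserves reductions.

\mysubsection{Contextual Equivalences.}
A configuration has a \emph{barb} on $a$, written $X{\Downarrow}a$, if
$X\To P\pv\sigma$ with $a\in\sigma$. We put
$(P\pv\sigma)\,|\,R=P\,|\,R\pv\sigma$ and, for $a\notin\sigma$,
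$(P\pv\sigma+a^n)\setminus a=P\Res n a\pv\sigma$. A relation on
configurations is said to relate two \emph{processes} $P$ and $Q$ if it
relates $P\pv\sigma$ and $Q\pv\sigma$ for every $\sigma$.

\begin{definition}[barbed equivalences]
A \emph{barbed bisimulation} is a symmetric relation $\mathcal S$ such that,
whenever $X\mathcal SY$, the two have the same barbs, and $X\to X'$ implies
$Y\To Y'$ with $X'\mathcal SY'$. The largest one is $\bb$.
\begin{enumerate}
\item \emph{Barbed congruence}: $P\cong Q$ if
$C[P]\pv\emptyset\bb C[Q]\pv\emptyset$ for every context $C$.
\item \emph{Reduction barbed congruence} $\cong_r$ is the largest barbed
bisimulation preserved by all the operations $X\mapsto X\,|\,R$ and
$X\mapsto X\setminus a$.
\end{enumerate}
\end{definition}

\mysubsection{Example: Failure of Asynchronous Bisimulation.}
In~\cite{ABD}, $P\tol{\Out a}P'$ holds if $P\pv\sigma\to P'\pv\sigma+a$ for
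some $\sigma$, and $P\tol\theta P'$ holds if
$P\pv\sigma+\theta\to P'\pv\sigma$ for some $\sigma$. The silent action is
$\theta=\emptyset$. The relation $\approx_a$ matches outputs with weak
outputs. It matches $P\tol\theta P'$ with any $Q\Tol\gamma Q'$ such that
$P'\,|\,\Out{\gamma\setminus\theta}$ and
$Q'\,|\,\Out{\theta\setminus\gamma}$ are related.

\begin{proposition}\label{prop:false}
The relation $\approx_a$ is not a congruence. It is not preserved by hiding
even on processes without transactions.
\end{proposition}
\begin{proof}
We have $a.\Out a\approx_a\nil$, which is law \rulen{asy} of~\cite{ABD}. Let
\[ C=\bigl([\cdot]\,|\,\atom(\rd a.\End\sqcup\wt c.\End)\bigr)\Res 1 a . \]
In $C[a.\Out a]$ the prefix can take the message, and the block can start
before it is returned. So $c$ can be output after silent steps. In $C[\nil]$
the block always sees the message, and $c$ is never output. No derivative of
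$C[\nil]$ has a nonempty block action, so it must answer silent steps
silently. Hence $C[a.\Out a]\not\approx_aC[\nil]$.

For the second claim, let $P=(\Out q\,|\,q.\Out c\,|\,q.\nil)\Res0q$ and
$Q=(\Out q\,|\,q.\Out c\,|\,a.(\Out a\,|\,q.\nil))\Res0q$. Up to $\equiv$
and dead code, we obtain an asynchronous bisimulation from the identity, the
pair $(P,Q)$, the same pair after emitting $q$, and the pairs
$(\Out c,\Out c\,|\,a.\Out a)$ and $(\nil,a.\Out a)$. Indeed, the transition
$Q\tol aP\,|\,\Out a$ is answered by idling, and the silent move of $P$ to
$\nil$ is answered by $Q\Tol a\Out a$. So $P\approx_aQ$. But $P\Res0a$ can
silently lose the ability to output $c$. The process $Q\Res0a$ cannot, and
it has no nonempty block action.\qed
\end{proof}

\section{Bisimulation Semantics}\label{sec:bisim}

\mysubsection{Labeled Semantics.}
The environment of a process can create an output, remove several messages
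at once, or inspect the state without changing it. The transitions of level
$k$ record these three capabilities:
\[
\begin{array}{ll@{\qquad}l}
X\tol\tau X' &\text{if }X\to X', & P\pv\sigma\tol{+a}P\,|\,\Out a\pv\sigma,\\[2pt]
P\pv\sigma+\theta\tol{-\theta}P\pv\sigma &\text{if $\theta$ is $k$-bounded},&
P\pv\sigma\tol{?\theta}P\pv\sigma\quad\text{if }\theta=\sigma\wedge k .
\end{array}
\]
We call them silent steps, inputs, removals and tests. The weak transition
$\Tol\lambda$ is $\To$ if $\lambda=\tau$, and $\To\tol\lambda\To$ otherwise.

\begin{definition}[$k$-bisimilarity]
A symmetric relation $\mathcal R$ on configurations is a
\emph{$k$-bisimulation} if, whenever $X\mathcal RY$ and $X\tol\lambda X'$ at
level $k$, there is $Y'$ such that $Y\Tol\lambda Y'$ and $X'\mathcal RY'$.
The largest one is $\approx_k$.
\end{definition}

This is ordinary weak bisimilarity, so it is an equivalence and satisfies
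\begin{equation}\label{eq:mutual}
X\To X'\approx_kY\ \text{ and }\ Y\To Y'\approx_kX
\quad\text{imply}\quad X\approx_kY.
\end{equation}
A truncation determines all lower truncations, and $X{\Downarrow}a$ holds
exactly when $X$ has a weak transition labeled $-a$. Hence
${\approx_\omega}\subseteq\dots\subseteq{\approx_2}\subseteq{\approx_1}\subseteq{\bb}$.

\mysubsection{Congruence and Full Abstraction.}
The next two theorems are our main results. They are proved in
Appendices~\ref{app:cong} and~\ref{app:fa}.

\begin{theorem}\label{th:cong}
If $P\approx_kQ$ and $P$, $Q$, $C$ have width at most $k$, then
$C[P]\approx_kC[Q]$. Consequently $\approx_\omega$ and
$\bigcap_{k<\omega}\approx_k$ are congruences on processes.
\end{theorem}

\begin{theorem}\label{th:fa}
For all configurations $X,Y$ and all processes $P,Q$:
\begin{enumerate}
\item for finite $k$, $X\approx_kY$ if and only if $X\,|\,R\bb Y\,|\,R$ for
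every $R$ of width at most $k$;
\item $P\cong Q$ if and only if $P\approx_kQ$ for every finite $k$;
\item $X\cong_rY$ if and only if $X\approx_\omega Y$.
\end{enumerate}
Item 2 remains true if $\cong$ is defined using only contexts that have no
pending block and whose hidings are all annotated with $0$.
\end{theorem}

For instance, $a.\Out a\pv a$ can weakly pass the test $?\emptyset$, while
$\nil\pv a$ cannot. So the failure of law \rulen{asy} does not depend on the
annotation $1$ used in Proposition~\ref{prop:false}.

Completeness raises two difficulties. First, a transaction consumes what it
reads, whereas a test consumes nothing. Our observer takes a snapshot and
never commits it. It checks that the opponent took the same snapshot through
the mere \emph{possibility} of committing. Second, in item 1 a single
observer must control an infinite game. It records the number of rounds in
the branching structure of finitely many barbs, an idea due to Fournet and
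Gonthier~\cite{FG}.

\begin{corollary}\label{cor:finite}
On processes without replication, $\cong$, $\cong_r$ and $\approx_\omega$
coincide.
\end{corollary}
\begin{proof}
We show that $\bigcap_{k<\omega}\approx_k$ is an $\omega$-bisimulation on
configurations without replication. Let $X$ and $Y$ be related and
$X\tol\lambda X'$ at level $\omega$. If $k$ exceeds the multiplicities in
$\lambda$, then $\lambda$ labels the same transitions at level $k$. So $Y$
has an answer $Y_k\approx_kX'$ for all large $k$. Each prefix fires at most
once and each block has finitely many forms, so $Y$ has finitely many weak
$\lambda$-derivatives. One of them is an answer for infinitely many $k$,
hence for all $k$.\qed
\end{proof}

\section{Separating the Equivalences}\label{sec:sep}
We now show that the intersection in Theorem~\ref{th:fa} cannot be replaced
by any one level. The examples use the following machine, where
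$m\in\{0,1\}$:
\[
\begin{array}{rcl}
T_0&=&\atom(\rd a.\wt s.\End\sqcup\End)\qquad
T_1\ =\ \atom(\rd a.\wt s.\End\sqcup\wt c.\End)\\
H&=&{*s}.u.a.(\Out s\,|\,\Out h)\ \big|\ {*s}.\atom(\rd a.\End\sqcup\wt g.\End)\\
 &&\big|\ {*g}.h.(\Out g\,|\,\Out a\,|\,\Out u)\ \big|\ {*g}.(\Out a\,|\,T_0)
 \ \big|\ {*g}.(\Out a\,|\,T_1)\\
V_m&=&(T_m\,|\,H)\Res0s\Res0h\Res0g\qquad F_m\ =\ \Out a\,|\,V_m .
\end{array}
\]
We write $V_m^n=V_m\Res nu$ and $F_m^n=F_m\Res nu\equiv\Out a\,|\,V_m^n$.

The \emph{mode} $m$ shows only when $a$ is absent, through the output on
$c$. To change mode, the machine borrows all the messages on $a$, checks
that none is left, and returns them. It takes the first with $T_m$ and spends
one message on $u$ for each of the others. So it can change mode when there
are between $1$ and $n+1$ messages. An observer of width at most $n+1$ cannot
jump over this interval, but a wider one can.

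\begin{lemma}\label{lem:window}
Let $k\le n+1$. Then $V_0^n\pv\sigma\approx_kV_1^n\pv\sigma$ whenever
$a\in\sigma$, and $F_0^n\approx_kF_1^n$.
\end{lemma}

To pass to the limit, we let processes choose $n$. With $p$ and $q$ fresh,
we define internal choice and a counter by
\[
\begin{array}{rcl}
A_1\oplus\dots\oplus A_r&=&(q.A_1\,|\cdots|\,q.A_r)\Res1q\\
\Count(A)&=&({*p}.(\Out p\,|\,\Out u)\,|\,p.A)\Res1p\Res0u .
\end{array}
\]
The process $\Count(A)$ picks some $n$ and then behaves as $A\Res nu$. Put
\[
\begin{array}{l@{\qquad}l}
Z=\Out d\oplus\Count(F_0) & Z'=\Out d\oplus\Count(F_0)\oplus F_1\\
P_*=\Count(Z') & Q_*=P_*\oplus Z .
\end{array}
\]
When $Q_*$ moves to $Z$, the process $P_*$ can answer with $Z'\Res nu$ for
an $n$ that is large compared with the observer. This answer fails if the
observer can be enlarged afterwards. Lemma~\ref{lem:window} and the next
theorem are proved in Appendix~\ref{app:sep}.

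\begin{theorem}\label{th:sep}
\begin{enumerate}
\item For every finite $k$, $\approx_{k+1}$ is strictly finer than
$\approx_k$ on configurations, and $\cong$ is strictly finer than
$\approx_k$ on processes.
\item $P_*\cong Q_*$, but $P_*\not\cong_rQ_*$.
\end{enumerate}
All the witnesses have width $1$.
\end{theorem}

\section{Laws of Transactions}\label{sec:laws}
The atomic equivalence of~\cite{ABD} compares the net effects of
expressions. It equates $\rd a.\wt a.\End\sqcup\End$ with $\End$. The next
theorem shows that contexts separate these two, and that reads and writes
must be compared separately. In Table~\ref{tab:laws}, $\alpha$ and $\beta$
are prefixes, $K,K_1,K_2$ are sequences of prefixes followed by $\End$, and
$\RD(K)$ is the multiset read by $K$.

\begin{table}[t]
\centering\small
\fbox{$\begin{array}{ll}
\rulen{comm}&\alpha.\beta.M=\beta.\alpha.M\\
\rulen{dist}&\alpha.(M\sqcup N)=\alpha.M\sqcup\alpha.N\\
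\rulen{ass}&M_1\sqcup(M_2\sqcup M_3)=(M_1\sqcup M_2)\sqcup M_3\\
\rulen{retry}&\alpha.\Retry=\Retry\qquad\Retry\sqcup M=M=M\sqcup\Retry\\
\rulen{red}&K\sqcup M\sqcup K_1=K\sqcup M\quad\text{if }\RD(K)\subseteq\RD(K_1)\\
\rulen{swap}&K\sqcup M\sqcup K_1\sqcup K_2=K\sqcup M\sqcup K_2\sqcup K_1
\quad\text{if }\RD(K)\subseteq\RD(K_1)\vee\RD(K_2)
\end{array}$}
\vspace{0.5em}
\caption{Complete Laws. All but \rulen{swap} are in essence those
of~\cite{ABD}.}\label{tab:laws}
\end{table}

\begin{theorem}\label{th:laws}
The following are equivalent, where $C$ ranges over process contexts whose
hole is an expression inside some $\atom(\cdot)$:
\begin{enumerate}
\item $\sem M\sigma=\sem N\sigma$ for every $\sigma$;
\item $C[M]\cong_rC[N]$ for every $C$;
\item $C[M]\cong C[N]$ for every $C$;
\item $M=N$ follows by equational reasoning from Table~\ref{tab:laws}.
\end{enumerate}
Moreover, this relation is decidable in polynomial time.
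\end{theorem}

The proof is in Appendix~\ref{app:laws}.

\section{Future and Related Works}\label{sec:related}
The closest work is~\cite{ABD}, from which we take the calculus and the
normal form of expressions. Its bisimulation adapts that of Amadio,
Castellani and Sangiorgi~\cite{ACS}. Our input transition is instead that of
Honda and Tokoro~\cite{HT}.

It is known that tests for absence change the observational theory of
asynchronous processes. Busi, Gorrieri and Zavattaro characterize the
coarsest congruences contained in barbed bisimilarity for Linda calculi with
such tests~\cite{BGZ98}, and they study delayed emission in~\cite{BGZ00}.
Their primitives act on one message in one step. A transaction acts on a
multiset and separates the test from the removal. These are the sources of
our hierarchy and of our non-consuming tests. Behavioral theories also exist
for communicating transactions~\cite{VKH,KSH}, a different model in which
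transactions are not isolated.

Fournet and Gonthier~\cite{FG} prove that barbed congruence coincides with
its reduction-closed version in the asynchronous $\pi$-calculus. We borrow
from them the use of a universal context and of integers encoded by barbs.
Theorem~\ref{th:sep} shows that their conclusion does not carry over to
\AtCCS, where each context has finite width. Finally, $\sem M$ is a multiset
version of a monotone term decision list~\cite{GLR}, and we claim no novelty
for the pairwise test that compares two such lists.

Our results concern the commit rule of~\cite{ABD}, which does not check again
the branches that failed. We have not treated a commit rule that does, nor
the variant of barbed congruence with a single barb. We also leave open the
complexity of $\cong$ on processes without replication.

\appendix

\section{Proof of Lemma~\ref{lem:present}}\label{app:calculus}
In~\cite{ABD}, an ongoing block is $\Ablock AM$ with
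$A::=(N)_{\sigma;\delta}\mid A\sqcup A$. Here $\sigma$ is a snapshot and
$\delta$ is a log, with reads $\RD(\delta)$ and writes $\WT(\delta)$. Define
\[ v((N)_{\sigma;\delta})=(\RD(\delta)+\theta,\ \WT(\delta)+\rho), \]
where $(\theta,\rho)$ is the first branch of $N$ such that $\theta=\emptyset$
or $\RD(\delta)+\theta\subseteq\sigma$. The value is $\bot$ if there is no
such branch. Let $v(A\sqcup B)$ be $v(A)$ if $v(A)\ne\bot$, and $v(B)$
otherwise. Then $v((M)_{\sigma;\epsilon})=\sem M\sigma$. By inspection, each
rule of~\cite{ABD} for ongoing expressions preserves $v$. These rules
terminate, in a term $(\End)_{\sigma;\delta}$ or $(\Retry)_{\sigma;\delta}$.

Let $h$ replace $\Ablock AM$ by $\pend{v(A)}M$ if $v(A)\neq\bot$, and by
$\atom(M)$ otherwise. It is onto, since $A=(\End)_{\sigma;\delta}$ yields any
pending block. Under $h$, rule \rulen{atSt} becomes \rulen{snap} or no step,
and \rulen{atPass} and \rulen{atRe} become no step. Rules \rulen{atFail} and
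\rulen{atOk} become \rulen{fail} and \rulen{commit}, and \rulen{com} becomes
two consecutive steps. The other rules are unchanged. Conversely, to match
\rulen{snap}, \rulen{fail} or \rulen{commit}, first evaluate the ongoing
expression, if any, and restart it if it ends in $\Retry$. Then apply
\rulen{atSt}, \rulen{atFail} or \rulen{atOk} respectively.\qed

\section{Proof of Theorem~\ref{th:cong}}\label{app:cong}
We first classify the steps of a context.

\begin{lemma}\label{lem:steps}
If $R$ has width at most $k$ and $R\pv\sigma\to R'\pv\sigma'$, then $R'$ has
width at most $k$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\sigma'=\sigma+a$ and $R\equiv R'\,|\,\Out a$;
\item[(b)] $\sigma=\sigma'+\theta$ with $\theta$ $k$-bounded, and
$R\pv\pi+\theta\to R'\pv\pi$ for every $\pi$;
\item[(c)] $\sigma'=\sigma$, and $R\pv\pi\to R'\pv\pi$ whenever
$\pi\wedge k=\sigma\wedge k$.
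\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the derivation. Rule \rulen{out} gives (a). Rules
\rulen{in}, \rulen{rep} and \rulen{commit} give (b). Rules \rulen{snap} and
\rulen{fail} give (c), because for $k$-bounded $\theta$ the condition
$\theta\subseteq\sigma$ depends only on $\sigma\wedge k$. Rule \rulen{par}
preserves each case. So does \rulen{hid}, with the hidden name deleted from
$\theta$, except that an emission on the hidden name becomes case (b) with
$\theta=\emptyset$.\qed
\end{proof}

Let $S$ be a set of names. A configuration is \emph{over $S$} if its free
names, including those of its state, are in $S$. An
\emph{$(S,k)$-bisimulation} is a relation on configurations over $S$ that
satisfies the definition of $k$-bisimulation, except for the labels $+a$ with
$a\notin S$.

\begin{lemma}\label{lem:par}
Let $X=P\pv\sigma$ and $Y=Q\pv\sigma'$ be related by an $(S,k)$-bisimulation.
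If $R$ has width at most $k$ and $\pi$ has no name in $S$, then
$P\,|\,R\pv\sigma+\pi\approx_kQ\,|\,R\pv\sigma'+\pi$.
\end{lemma}
\begin{proof}
We show that the set of all such pairs is a $k$-bisimulation. By the frame
property, the silent steps of $X$ and $Y$ are exactly the steps of $P$ and
$Q$ in the composite configurations. Consider a transition on the left.
\begin{itemize}
\item A step of $P$ is answered as in the given bisimulation.
\item An input is copied, and the new output is counted in $R$. A step of
$R$ of type (a) with $a\notin S$ is copied, and $a$ is counted in $\pi$.
\item For a step of type (a) with $a\in S$, let $Y$ answer
$X\tol{+a}\,\tol\tau P\pv\sigma+a$. Since
$Q\,|\,R\equiv Q\,|\,\Out a\,|\,R'$, the right side can perform this answer
silently. It leaves $\Out a$ aside until the answer inputs it.
\item For a removal $-\theta$ or a step of type (b), write
$\theta=\theta_1+\theta_2$ with $\theta_1$ over $S$ and
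$\theta_2\subseteq\pi$. Let $Y$ answer $X\tol{-\theta_1}$. When the answer
removes $\theta_1$, the composite state contains $\theta$. At that point the
right side performs the same removal, or the same step of $R$.
\item For a test or a step of type (c), let $Y$ answer the test
$?(\sigma\wedge k)$. When the answer passes this test, the composite state
has the same truncation as $\sigma+\pi$. At that point the right side
performs the same test, or the same step of $R$.\qed
\end{itemize}
\end{proof}

In particular, every $(S,k)$-bisimulation is contained in $\approx_k$. Taking
for $S$ the set of all names, we see that $X\approx_kY$ implies
$X\,|\,R\approx_kY\,|\,R$ for $R$ of width at most $k$.

\begin{lemma}\label{lem:hid}
If $X\approx_kY$ then $X\setminus a\approx_kY\setminus a$. This remains true
if the same number of messages on $a$ is then added to both states.
\end{lemma}
\begin{proof}
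Let $S$ consist of all names but $a$. The silent steps of $X\setminus a$, its
removals and its inputs on $S$ correspond exactly to those of $X$ with the
same labels. Its test is answered by letting $Y$ answer the test of $X$. So
the pairs $(X\setminus a,Y\setminus a)$ form an $(S,k)$-bisimulation, and
Lemma~\ref{lem:par} applies with $R=\nil$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:cong}]
We use induction on $C$. Lemmas~\ref{lem:par} and~\ref{lem:hid} cover
parallel composition and hiding. For replication, let $\mathcal B$ consist of
the pairs $({*a}.P\,|\,R\pv\sigma,\ {*a}.Q\,|\,R\pv\sigma)$, with $R$ of
width at most $k$, and of their converses. Each transition of one side is
copied by the other. The results are in $\mathcal B$ unless the guard fires,
and in that case Lemma~\ref{lem:par} gives
\[
{*a}.P\,|\,P\,|\,R\pv\sigma\ \ \mathcal B\ \ {*a}.Q\,|\,P\,|\,R\pv\sigma
\ \approx_k\ {*a}.Q\,|\,Q\,|\,R\pv\sigma ,
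\]
and symmetrically for the converse pairs. So $\mathcal B{\approx_k}$ is a
weak simulation. Hence ${\approx_k}\mathcal B{\approx_k}$ is a symmetric weak
simulation, and $\mathcal B\subseteq{\approx_k}$. For a plain prefix, add the
identity to $\mathcal B$ and argue in the same way. For the intersection of
the finite levels, apply the result to all $k$ above the widths of $P$, $Q$
and $C$.\qed
\end{proof}

\section{Proof of Theorem~\ref{th:fa}}\label{app:fa}

\mysubsection{The Observer.}
Fix a level $k$, a finite set of names $S$, and a finite nonempty set $L$ of
labels of level $k$ over $S$, with $\tau\notin L$. A \emph{marker} $\mu$ is
an element of $L$ or one of $\mk{init},\mk{wait},\mk{ok},\mk{early}$. Choose
distinct names $r_\ell,d_\mu,t,e_0,e_1,e_2,y,z$ outside $S$. Each label has a
\emph{gadget}:
\[
\begin{array}{rcl}
G_{+a}&=&\Out a\,|\,\Out{r_{+a}}\\[2pt]
G_{-\theta}&=&\bigl(\Out y\,|\,y.\Out{d_{\mk{wait}}}\,|\,
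  \atom(\rd\theta.\rd y.\wt{r_{-\theta}}.\End)\bigr)\Res0y\\[2pt]
G_{?\theta}&=&\bigl(\Out y\,|\,\Out z\,|\,y.\Out{d_{\mk{wait}}}\,|\,
  y.\Out{r_{?\theta}}\,|\,\atom(E)\,|\,\atom(M_\theta)\bigr)\Res0y\Res0z,
\end{array}
\]
where
\[
\begin{array}{rcl}
E&=&\rd z.\rd y.\End\ \sqcup\ \rd y.\wt{d_{\mk{early}}}.\End\\[2pt]
M_\theta&=&\rd z.\rd y.\End\ \sqcup
 \displaystyle\bigsqcup_{a\in S,\ \theta(a)<k}\rd{a^{\theta(a)+1}}.\rd y.\End
 \ \sqcup\ \rd\theta.\rd y.\wt{d_{\mk{ok}}}.\End .
\end{array}
\]
The block $M_\theta$ selects its last branch exactly when $y$ is in the
state, $z$ is not, and the messages on $S$ have truncation $\theta$. With
$\ell$ ranging over $L\cup\{\mk{init}\}$, the observer is
\[
O_0=\Out{r_{\mk{init}}}\ \Big|\
\prod_\ell\Bigl({*r_\ell}.\Out{d_\ell}\ \big|\prod_{\lambda\in L}
{*r_\ell}.(\Out t\,|\,G_\lambda)\Bigr)\ \Big|\
\prod_\mu{*d_\mu}.\Out{e_0}\ \Big|\ \prod_{i\ne j}{*e_i}.t.\Out{e_j}.
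\]
It has width at most $k$, no pending block, and only annotations $0$.

An \emph{experiment} is a silent derivative of some $X_0\,|\,O_0$ with $X_0$
over $S$. We write it $O[X]$. Here $X$ is the configuration over $S$ under
test, including the outputs on $S$ released by gadgets, and $O$ is the rest.
A \emph{token} on a name is an unguarded output or a message on that name. A
\emph{round} starts when some ${*r_\ell}.(\Out t\,|\,G_\lambda)$ fires.

An experiment has at most one \emph{control}. This is a token on some
$r_\ell$, on the name $y$ of the latest gadget, on some $d_\mu$ or on some
$e_i$, or a waiting process $t.\Out{e_j}$. Indeed, a control is only created
by a step that consumes one. Every branch in a gadget reads $y$, so a gadget
whose $y$ has been consumed never commits again. Until the control reaches
$e_0$, the tokens on $t$ count the rounds started. We call an experiment
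\emph{idle of type $(\ell,n)$} if its control is on $r_\ell$ and $n$ rounds
have started. It is \emph{busy} if its control is on $y$, and
\emph{finished} if it is neither idle nor busy.

\mysubsection{Counting Rounds.}
Let $\sim$ be barbed bisimilarity when only the names $d_\mu$ and $e_i$ are
observed; it contains $\bb$. Consider the graph with a node $\dagger$ and
nodes $(i,n)$, for $i\in\{0,1,2\}$ and $n\ge0$. The node $(i,n)$ shows the
barb $e_i$. It has edges to $(j,n-1)$ for $j\ne i$ if $n>0$, and to $\dagger$
if $n=0$.

Map an experiment with control on $e_i$ and $n$ tokens on $t$ to $(i,n)$. Map
one with control $t.\Out{e_i}$ to $(i,n)$ if it has $n+1$ tokens on $t$, and
to $\dagger$ if it has none. This map is a bisimulation for $\sim$.

\begin{lemma}\label{lem:ladder}
Distinct nodes are not related by $\sim$.
\end{lemma}
\begin{proof}
The node $\dagger$ has no barb, $(i,0)$ has only $e_i$, and the other nodes
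have all three. This settles $\dagger$ and the case $n=0$. Let $n\geq1$ and
$(i,n)\sim(j,m)$. By induction, $m\ge n$, and $(i,n-1)$ is related only to
itself. Now $(i,n)$ cannot reach $(i,n-1)$, whereas $(j,m)$ can unless
$(j,m)=(i,n)$.\qed
\end{proof}

We say that $(\mu,n)$ is an \emph{exit} of an experiment $W$, of \emph{rank}
$n$, if $W$ silently reaches an experiment with control on $d_\mu$ and $n$
tokens on $t$.

\begin{lemma}\label{lem:exit}
Experiments related by $\sim$ have the same exits. If one of them is idle of
type $(\ell,n)$, so is the other.
\end{lemma}
\begin{proof}
Let $W\sim W'$ and $W\To W_1$, where $W_1$ has control on $d_\mu$ and $n$
tokens on $t$. The answer of $W'$ has the barb $d_\mu$. So it reaches some
$W_2'$ with control on $d_\mu$ and, say, $m$ tokens on $t$. Let
$W_1\To W_2\sim W_2'$. As $W_2{\Downarrow}d_\mu$, it still has control on
$d_\mu$ and $n$ tokens on $t$. Now $W_2$ reaches the node $(0,n)$. The answer
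of $W_2'$ has lost the barb $d_\mu$, so it maps to a node reachable from
$(0,m)$. Lemma~\ref{lem:ladder} gives $n\le m$, and by symmetry $n=m$. Hence
$(\mu,n)$ is an exit of $W'$.

For the second claim, we read off the exits from the definition of $O_0$.
\begin{itemize}
\item If $W$ is idle of type $(\ell,n)$, its only exit of least rank is
$(\ell,n)$. It also has an exit of rank $n+1$, since $L\neq\emptyset$.
\item If $W$ is busy in round $n$, the least rank of its exits is $n$, and
$(\mk{wait},n)$ is an exit. If $(\lambda,n)$ is an exit with $\lambda\in L$,
then its latest gadget is $G_\lambda$.
\item If $W$ is finished, it has at most one exit.
\end{itemize}
So the exits determine whether $W$ is idle and, if it is, its type.\qed
\end{proof}

\mysubsection{Recovering Labels.}
The next lemma is the core of the completeness proof.

\begin{lemma}\label{lem:key}
Let $\mathcal S$ be a barbed bisimulation and $O[X]\,\mathcal S\,O'[Y]$, both
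idle of type $(\ell,n)$. Suppose $X\tol\lambda X'$ with
$\lambda\in L\cup\{\tau\}$. Then $Y\Tol\lambda Y'$ and
$O_1[X']\,\mathcal S\,O_1'[Y']$ for some $Y',O_1,O_1'$. Both sides are idle,
of type $(\ell,n)$ if $\lambda=\tau$ and of type $(\lambda,n+1)$ otherwise.
\end{lemma}
\begin{proof}
If $\lambda=\tau$, then $O[X]\to O[X']$. By Lemma~\ref{lem:exit} the answer
is idle of type $(\ell,n)$. It has started no round, so it has changed $Y$
only by silent steps.

If $\lambda$ is an input or a removal, the left side runs $G_\lambda$ to
reach $O_1[X']$, idle of type $(\lambda,n+1)$. The answer is idle of the same
type. It has therefore run exactly one round, and that round produced a token
on $r_\lambda$. So the gadget was $G_\lambda$ and, for a removal, its block
has committed. The effect on $Y$ is a weak transition labeled $\lambda$.

Now let $\lambda={?\theta}$, so that $X'=X$. The left side starts $G_\lambda$
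and emits $y$. It then lets $M_\theta$ take a snapshot, which selects the
last branch, and finally emits $z$. Call the result $W$. Its exits of least
rank have rank $n+1$, with markers $\mk{wait}$, $\lambda$ and $\mk{ok}$. The
marker $\mk{early}$ is not among them, because $E$ has not started and $z$
stays in the state as long as $y$ does. Let $W'$ be the answer. It has the
same exits, so it is busy in round $n+1$ with gadget $G_\lambda$.

We claim that $z$ is in the state of this gadget in $W'$. Otherwise $z$ has
never been emitted, as it is only consumed together with $y$. Then $E$ has
never selected its first branch and can commit its second. This would give
the exit $(\mk{early},n+1)$, which $W'$ does not have.

It follows that no snapshot of $M_\theta$ taken from $W'$ onwards selects the
last branch. But $(\mk{ok},n+1)$ is an exit of $W'$, so this branch is
already pending in $W'$. It was selected during the answer, at a moment when
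the configuration under test had truncation $\theta$. Nothing in the gadget
has committed, since $y$ is unconsumed. Thus the answer has performed
$Y\Tol{?\theta}Y_1$.

Finally, $W$ fires $y.\Out{r_\lambda}$ and becomes $O_1[X]$, idle of type
$(\lambda,n+1)$. The answer of $W'$ is idle of the same type. So it has also
fired $y.\Out{r_\lambda}$, has committed nothing in the gadget, and has
started no round. It is $O_1'[Y']$ with $Y_1\To Y'$.\qed
\end{proof}

Call a process $J$ \emph{inert} if no derivative of $J$ can change any state.
Relating $X\,|\,J$ with $X$ for all inert $J$ gives an
$\omega$-bisimulation, so $X\,|\,J\approx_\omega X$.

\begin{proof}[of Theorem~\ref{th:fa}]
\emph{Item 1.} The direction from left to right is Lemma~\ref{lem:par}. For
the converse, take a finite $S$ such that $X$ and $Y$ are over $S$. Let $L$
be the set of all visible labels of level $k$ over $S$, which is finite.
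Relate $X_1$ and $Y_1$ when $O[X_1]\bb O'[Y_1]$ for some idle experiments of
the same type. By Lemma~\ref{lem:key} this is an $(S,k)$-bisimulation. It
contains $(X,Y)$ because $X\,|\,O_0\bb Y\,|\,O_0$. Lemma~\ref{lem:par} gives
$X\approx_kY$.

\emph{Item 2.} The direction from right to left follows from
Theorem~\ref{th:cong} and ${\approx_k}\subseteq{\bb}$. Conversely, fix
$\sigma$ and a name $b$ fresh for $P$, $Q$ and $\sigma$. We use only the
contexts $b.[\cdot]\,|\,O_0$, which have the restricted form. The proof of
item 1 gives $b.P\pv\emptyset\approx_kb.Q\pv\emptyset$ for all finite $k$.
Take $k$ above the multiplicities in $\sigma$.

Let the left side input the names of $\sigma$, emit them, and pass the test
$?\sigma$. Since $b.Q$ cannot fire, the answer must emit them all. Hence
$b.P\pv\sigma\approx_kb.Q\pv\sigma$. Next let the left side input $b$ and
reach $P\pv\sigma$, which has no barb on $b$. The answer has no such barb
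either, so it has fired its prefix. Thus $Q\pv\sigma$ silently reaches a
configuration $k$-bisimilar to $P\pv\sigma$. By symmetry
and~(\ref{eq:mutual}), $P\pv\sigma\approx_kQ\pv\sigma$. This holds for all
large $k$, hence for all finite $k$.

\emph{Item 3.} Lemmas~\ref{lem:par} and~\ref{lem:hid} give
${\approx_\omega}\subseteq{\cong_r}$. We show that $\cong_r$ is an
$\omega$-bisimulation. Silent steps are matched by definition. Let
$X\cong_rY$ and $X\tol\lambda X'$ with $\lambda\ne\tau$. Take a finite $S$
containing the names of $X$, $Y$ and $\lambda$, and let $L=\{\lambda\}$. From
$X\,|\,O_0\cong_rY\,|\,O_0$, Lemma~\ref{lem:key} gives $Y\Tol\lambda Y'$ and
$O_1[X']\cong_rO_1'[Y']$, both idle of type $(\lambda,1)$.

Let the left side fire ${*r_\lambda}.\Out{d_\lambda}$. Its only exit is now
$(\lambda,1)$. So the answer is finished and has started no further round. It
is $O_2'[Y'']$ with $Y'\To Y''$. Hiding the names of the observer gives
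$X'\,|\,J\cong_rY''\,|\,J'$ with $J$ and $J'$ inert. As $\cong_r$ is
transitive and contains $\approx_\omega$, we get $X'\cong_rY''$.\qed
\end{proof}

\section{Proofs of Section~\ref{sec:sep}}\label{app:sep}

\begin{proof}[of Lemma~\ref{lem:window}]
Let $\hat V_m^n$ be $V_m^n$ with $T_m$ pending on its first branch. Suppose
$1\le\sigma(a)=j\le n+1$. From $V_m^n\pv\sigma$ or $\hat V_m^n\pv\sigma$, the
machine can \emph{switch} as follows. It commits the first branch of $T_m$,
takes the other $j-1$ messages with ${*s}.u.a$, and passes the test that
writes $g$. It then fires ${*g}.h$ exactly $j-1$ times, and fires
${*g}.(\Out a\,|\,T_{m'})$ for any $m'$. After the emissions it reaches any
of $F_{m'}^n\pv\sigma-a$, $V_{m'}^n\pv\sigma$ and $\hat V_{m'}^n\pv\sigma$.

Let $\mathcal R$ consist of the identity and of the pairs
\[
(V_m^n\,|\,\Out\rho\pv\sigma,\ V_{1-m}^n\,|\,\Out\rho\pv\sigma)
\quad\text{and}\quad
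(\hat V_m^n\,|\,\Out\rho\pv\sigma,\ \hat V_{1-m}^n\,|\,\Out\rho\pv\sigma)
\quad\text{with }a\in\sigma .
\]
Inputs, emissions, tests, snapshots, and removals that leave some $a$ are
copied within $\mathcal R$. Rule \rulen{fail} does not apply. A commit is
copied and yields the same configuration on both sides. A removal that leaves
no $a$ requires $\sigma(a)\le k\le n+1$. In that case the other side first
switches to the configuration of its opponent, and then copies the removal.
So $\mathcal R$ is a $k$-bisimulation.

This proves the first claim. It also proves
$F_0^n\pv\sigma\approx_kF_1^n\pv\sigma$ when $a\in\sigma$. When
$a\notin\sigma$, each of the two reaches the other by emitting $a$ and
switching, and~(\ref{eq:mutual}) applies.\qed
\end{proof}

Call a configuration \emph{$N$-critical} if its state contains $a^N$ and the
following hold: (i) it cannot silently reach a state without $a$; (ii) it has
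no barb on $c$; (iii) it has a barb on $c$ once $a^N$ is removed.

Let $k\ge N$, and suppose that $X$ is $N$-critical and $X\approx_kY$. Then
$Y$ and its silent derivatives satisfy (i) and (ii), by tests and barbs. When
$Y$ answers the removal of $a^N$, it is therefore $N$-critical just before
the removal. So the property of silently reaching an $N$-critical
configuration is invariant under $\approx_k$.

\begin{lemma}\label{lem:crit}
Let $N=n+3$. Then $F_1^n\pv a^{N-1}$ silently reaches an $N$-critical
configuration. For no $n'$ does $F_0^{n'}\pv a^{N-1}$ reach one.
\end{lemma}
\begin{proof}
Consider a machine with $n'$ tokens on $u$. Until it produces a token on $g$,
it takes at most $n'+2$ messages on $a$, and it has taken at most $n'+1$ at
the time of any snapshot.

For the first claim, emit $a$ to reach $V_1^n\pv a^N$. No snapshot finds $a$
absent, so $g$ is never produced, $a$ never runs out and $c$ is never
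written. After the removal, $T_1$ writes $c$.

For the second claim, say that the machine is \emph{borrowing} from a commit
of the first branch of $T_m$ until the next firing of some
${*g}.(\Out a\,|\,T_{m'})$, if there is one. While it is borrowing, there are
at most $N-1$ tokens on $a$ and $h$ together. At all other times there are
exactly $N$, and there are exactly $n'$ tokens on $u$ and $h$ together.

Suppose that an $N$-critical configuration is reached. It is not borrowing,
and it has no token on $h$ and $n'$ tokens on $u$. After the removal no token
on $a$ is left. By (ii) and (iii), it must contain $T_1$, either not started
or pending on its first branch. So $g$ was produced earlier. The first
production of $g$ needed a snapshot without $a$, whence $N-1\le n'+1$. But
the machine can now take up to $n'+2\ge N$ messages: one with $T_1$, $n'$
with ${*s}.u.a$, and one with the block guarded by $s$. This
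contradicts~(i).\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:sep}]
\emph{Item 1.} Let $n=k-1$. Lemma~\ref{lem:window} gives
$V_0^n\pv a^{n+2}\approx_kV_1^n\pv a^{n+2}$. At level $k+1=n+2$, the right
side can remove $a^{n+2}$ and then write $c$. On the left, no snapshot before
the removal finds $a$ absent, so nothing that is taken is returned. The
removal is thus possible only if nothing has been taken. Then the mode is
still $0$, and $c$ is never written. For processes, $F_0^n\approx_kF_1^n$ by
Lemma~\ref{lem:window}, while $F_0^n\not\approx_{n+3}F_1^n$ by
Lemma~\ref{lem:crit}. Theorem~\ref{th:fa} concludes.

\emph{Item 2.} We simplify derivatives up to $\approx_\omega$ in two ways.
First, we erase inert components and unused hidings. Second, we emit the
outputs on $u$ at once. This is harmless because no transaction mentions $u$,
so either side can emit such an output just before it is consumed.

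With these conventions, a choice has one step to each summand. The process
$\Count(A)$ runs through \emph{counting states}, which it can leave only by
becoming some $A\Res nu$. Every counting state can do so, and initially every
$n$ is possible. None of these steps depends on or changes the state. The
process $Z_n=Z'\Res nu$ behaves as $\Out d\oplus\Count(F_0)\oplus F_1^n$.

Fix a finite $k$ and $n\ge k-1$. Add to $\approx_k$ the pairs
$(Z\,|\,\Out\rho\pv\sigma,\ Z_n\,|\,\Out\rho\pv\sigma)$ and their converses.
The only transition that cannot be copied is the step from $Z_n$ to $F_1^n$.
It is answered by $Z\To F_0^n$, using Lemmas~\ref{lem:window}
and~\ref{lem:par}. Hence $Z\approx_kZ_n$.

Next, add to $\approx_k$ the pairs
$(P_*\,|\,\Out\rho\pv\sigma,\ Q_*\,|\,\Out\rho\pv\sigma)$ and their
converses. A step of $P_*$ is copied by $Q_*$ after choosing $P_*$. The step
from $Q_*$ to $P_*$ is answered by idling, and the step from $Q_*$ to $Z$ by
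$P_*\To Z_n$. All other transitions are copied. So $P_*\approx_kQ_*$ for all
finite $k$, that is, $P_*\cong Q_*$.

Suppose now that $P_*\pv\emptyset\approx_\omega Q_*\pv\emptyset$. Call a
configuration \emph{undecided} if it has a barb on $d$ and can silently lose
it. This property is invariant under $\bb$. Allowing for extra tokens on $a$,
the undecided derivatives of $P_*$ are its counting states and the $Z_n$. The
only undecided derivative of $Z$ is $Z$ itself.

The answer of $P_*$ to the step from $Q_*$ to $Z$ is undecided, so it can go
on to some $Z_n$. The answer of $Z$ to that move is undecided too. Hence
$Z\pv\emptyset\approx_\omega Z_n\pv\emptyset$ for some $n$. Let $N=n+3$. Let
$Z_n$ input and emit $N-1$ copies of $a$, and pass the test $?a^{N-1}$. The
answer is undecided, so its process is still $Z$, and it has emitted all the
copies. Thus $Z\pv a^{N-1}\approx_\omega Z_n\pv a^{N-1}$.

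By Lemma~\ref{lem:crit}, the right side reaches an $N$-critical
configuration. The left side can obtain $N$ messages on $a$ only by passing
through some $F_0^{n'}\pv a^{N-1}$, so it reaches none. This is a
contradiction. Therefore $P_*\not\approx_\omega Q_*$, and
$P_*\not\cong_rQ_*$ by Theorem~\ref{th:fa}.\qed
\end{proof}

\section{Proof of Theorem~\ref{th:laws}}\label{app:laws}
Equality of outcomes is preserved by the operators on expressions. For
instance, $\sem{\rd a.M}\sigma$ is $\bot$ if $a\notin\sigma$, and is otherwise
determined by $\sem M(\sigma-a)$.

\emph{From 1 to 2, and from 2 to 3.} The rules of Table~\ref{tab:red} depend
on an expression only through its outcomes. So blocks with the same outcomes
are $\omega$-bisimilar. Theorems~\ref{th:cong} and~\ref{th:fa} give 2, and
Theorem~\ref{th:fa} shows that 2 implies 3.

\emph{From 3 to 1.} Fix $\sigma$ and a fresh name $c$. By
Theorem~\ref{th:fa}, $\atom(\wt c.M)\pv\sigma$ and $\atom(\wt c.N)\pv\sigma$
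are $k$-bisimilar for all finite $k$. Each reaches finitely many states
silently, and tests at a large level show that these are the same states. If
$\sem M\sigma=\bot$, the only such state is $\sigma$. If
$\sem M\sigma=(\theta,\rho)$, they are $\sigma$ and the states
$\sigma-\theta+\rho'$ with $\rho'\subseteq\rho+c$. The least of them is
$\sigma-\theta$, and the greatest that contains $c$ is
$\sigma-\theta+\rho+c$. So the set of states determines the outcome.

\emph{From 4 to 1.} The first four groups of laws preserve the list of
branches. In \rulen{red}, $K_1$ is never selected. In \rulen{swap}, any state
that enables both $K_1$ and $K_2$ also enables $K$.

\emph{From 1 to 4.} The first four groups of laws rewrite an expression to
$\Retry$ or to the $\sqcup$ of its branches, with prefixes in a fixed order.
Using \rulen{red}, delete each branch whose reads include those of an earlier
one. Every remaining branch $(\theta,\rho)$ is then the outcome at $\theta$.
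So the lists of $M$ and $N$ have the same elements, without repetition.

Suppose that the lists first differ at position $i$, where $M$ has $K_2$. In
$N$, the branch $K_2$ is at some position $j>i$; let $K_1$ be at position
$j-1$. Consider the state $\RD(K_1)\vee\RD(K_2)$. There $M$ selects a
position at most $i$, and $N$ selects a position at most $j-1$, hence not
$K_2$. The common outcome is therefore a branch $K$ at a position before $i$.
So \rulen{swap} moves $K_2$ one place to the left in $N$. This preserves the
outcomes and the elements of the list, and repeating it makes the lists
equal.

\emph{Complexity.} An expression has one branch for each occurrence of
$\End$, and no branch is longer than the expression. Suppose
$\sem M\sigma\ne\sem N\sigma$. Let $\theta$ and $\theta'$ be the reads of the
two outcomes, taking $\emptyset$ for $\bot$. Then
$\theta\vee\theta'\subseteq\sigma$, and each expression has the same outcome
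at $\theta\vee\theta'$ as at $\sigma$. It therefore suffices to compare the
outcomes on quadratically many states.\qed

\end{document}
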